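\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\ZZ{{\mathbf Z}}
\def\AAA{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frq{\mathfrak{q}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[A short proof of a finiteness theorem]{A short proof of the Jonsson--Musta\c{t}\u{a} finiteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 14F18; Secondary 14B05.}

\begin{abstract}
For a graded sequence of ideals with finite log canonical threshold, Jonsson and Musta\c{t}\u{a} proved that a sequence of divisors computing the thresholds of its members takes finitely many values, as soon as the log discrepancies are bounded. We give a short direct proof, valid for all jumping numbers, by comparing these divisors with one fixed member of the sequence.
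\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout this note, $X$ is a smooth variety over an algebraically closed field of characteristic zero. The log canonical threshold $\lct(\fra)$ of a nonzero ideal $\fra$ on $X$ is the least value of $A(E)/\ord_E(\fra)$, where $E$ runs over the divisors over $X$ and $A(E)$ is the log discrepancy. A divisor giving this value is said to \emph{compute} the threshold.

Consider now a \emph{graded sequence} $\fra_\bullet=(\fra_m)_{m\geq 1}$. This means that the $\fra_m$ are ideals on $X$, not all zero, with $\fra_\ell\cdot\fra_m\subseteq\fra_{\ell+m}$ for all $\ell$ and $m$. Its threshold $\lct(\fra_\bullet)$ is the supremum of the numbers $m\cdot\lct(\fra_m)$, and it need not be computed by any divisor \cite[Example~8.5]{JM2}. In answer to a question of P\u{a}un, Jonsson and Musta\c{t}\u{a} proved the following two statements in \cite{JM1}.

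\medskip
\noindent{\bf Theorem A}.
Suppose that $\lct(\fra_\bullet)<\infty$. For each $m$ in a set $I\subseteq\ZZ_{>0}$, let $E_m$ be a divisor over $X$ computing $\lct(\fra_m)$. If the numbers $A(E_m)$ are bounded, then there are only finitely many distinct divisors among the $E_m$.

\medskip
\noindent{\bf Corollary B}.
If moreover $I$ is infinite, then one divisor computes infinitely many of the thresholds $\lct(\fra_m)$, and it computes $\lct(\fra_\bullet)$ as well.

\medskip
Our purpose is to give a simpler proof. It covers the general form of these results in \cite[\S 4]{JM1}, which allows arbitrary jumping numbers (see Theorem~\ref{main} and Corollary~\ref{cor_main}).

The proof in \cite{JM1}, the only earlier one known to us, is by contradiction. It studies the closure $W$ of the union of the centers of the $E_m$, and makes $W$ a hypersurface by a Noetherian induction nested in an induction on the log discrepancy. An Izumi-type estimate, an inequality between orders of vanishing \cite[Theorem~C]{JM1}, and two density arguments then show that the asymptotic order of $\fra_\bullet$ along $W$ exceeds itself. We replace this analysis by an elementary fact about a single ideal.

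\medskip
\noindent{\bf Proposition C}.
Let $\fra$ be a nonzero proper ideal on $X$. For every $M$, only finitely many divisors $E$ over $X$ satisfy
$$A(E)\leq M\quad\text{and}\quad A(E)-\lct(\fra)\cdot\ord_E(\fra)<1.$$

The idea is as follows. Fix $p$ such that $p\cdot\lct(\fra_p)$ is close to $\lct(\fra_\bullet)$. For large $m$, the graded structure forces $E_m$ to come close to computing $\lct(\fra_p)$, so that Proposition~C applies with $\fra=\fra_p$. This gives Theorem~A. The proposition, in turn, holds because log discrepancies with respect to a reduced simple normal crossing divisor are integers. Those less than $1$ must vanish, and the corresponding divisors arise by blowing up strata.

The ingredients are classical, and our contribution is the reduction to one ideal. Proposition~C is a variant of the finiteness of exceptional divisors of log discrepancy at most $1$ over a klt pair \cite[Proposition~2.36]{KM}. Lemma~\ref{snc}, on which it rests, is a form of the well-known description of the log canonical places of a simple normal crossing pair (see \cite[\S 2.3]{KM} and \cite[Corollary~5.4]{JM2}). We prove both in full. Two devices that we use also appear in \cite{JM1}: sorting the indices modulo a fixed integer, and blowing up to lower a log discrepancy. Finally, realizing a sequence of divisors as log canonical places of a bounded family of pairs is the strategy of Xu \cite{Xu}, who used the boundedness of complements to show that a quasi-monomial valuation computes $\lct(\fra_\bullet)$. Here one pair suffices, and the only substantial result we need is resolution of singularities, which is used in \cite{JM1} as well.

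We fix notation in \S\ref{notation}. The general forms of Proposition~C and Theorem~A are proved in \S\ref{one_ideal} and \S\ref{main_section}.

\section{Divisors and jumping numbers}\label{notation}

This section contains only definitions and standard facts, for which one may consult \cite[Chapter~9]{Laz} and \cite[\S\S 1--2]{JM2}. Varieties are irreducible and ideals are coherent.

A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $X'$ that is proper and birational over $X$. Divisors defining the same valuation $\ord_E$ are regarded as equal. The \emph{center} of $E$ is its image in $X$, and its \emph{log discrepancy} is the positive integer
$$A(E)=A_X(E):=1+\ord_E(K_{X'/X}).$$
If $Y\to X$ is proper and birational and $Y$ is smooth, then $X$ and $Y$ have the same divisors over them, $K_{Y/X}$ is effective, and
\begin{equation}\label{chain}
A_X(E)=A_Y(E)+\ord_E(K_{Y/X}).
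\end{equation}

Let $\fra$ and $\frq$ be nonzero ideals on $X$. By Hironaka's theorem they have a common \emph{log resolution}. This is a proper birational morphism $Y\to X$, with $Y$ smooth, such that $\fra\cdot\cO_Y=\cO_Y(-F)$ and $\frq\cdot\cO_Y=\cO_Y(-Q)$ for effective divisors $F$ and $Q$, and such that $F+Q+K_{Y/X}$ has simple normal crossing support.

We write $A^{\frq}(E):=A(E)+\ord_E(\frq)$. The \emph{jumping number} of $\fra$ attached to $\frq$ is
\begin{equation}\label{def_lct}
\lct^{\frq}(\fra)=\min_E\frac{A^{\frq}(E)}{\ord_E(\fra)}\in(0,\infty],
\end{equation}
where $E$ runs over all divisors over $X$. The minimum is attained on any log resolution, and it is infinite only for $\fra=\cO_X$. A divisor attaining it \emph{computes} $\lct^{\frq}(\fra)$; this terminology presupposes that $\fra\neq(0)$. For $\frq=\cO_X$ we recover $\lct(\fra)$.

For a graded sequence $\fra_\bullet$, we set
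$$\lct^{\frq}(\fra_\bullet):=\sup_m\, m\cdot\lct^{\frq}(\fra_m),\qquad
\ord_E(\fra_\bullet):=\inf_m\frac{\ord_E(\fra_m)}{m},$$
with $m$ ranging over the indices such that $\fra_m\neq(0)$. When $\lct^{\frq}(\fra_\bullet)$ is finite, $E$ \emph{computes} it if $A^{\frq}(E)=\lct^{\frq}(\fra_\bullet)\cdot\ord_E(\fra_\bullet)$.

\section{A finiteness property of a single ideal}\label{one_ideal}

Proposition~C is the case $\frq=\cO_X$ of the next statement.

\begin{proposition}\label{single}
Let $\fra\neq\cO_X$ and $\frq$ be nonzero ideals on $X$, and put $c=\lct^{\frq}(\fra)$. For every integer $M\geq 0$, only finitely many divisors $E$ over $X$ satisfy
\begin{equation}\label{small}
A(E)\leq M\quad\text{and}\quad A^{\frq}(E)-c\cdot\ord_E(\fra)<1.
\end{equation}
\end{proposition}

We first treat a simple normal crossing divisor.

\begin{lemma}\label{snc}
Let $D$ be a reduced simple normal crossing divisor on a smooth variety $Y$. For every integer $M\geq 0$, only finitely many divisors $E$ over $Y$ satisfy
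$$A_Y(E)\leq M\quad\text{and}\quad A_Y(E)\leq\ord_E(D).$$
\end{lemma}

\begin{proof}
Let $E$ be such a divisor, with center $Z$ of codimension $r$ in $Y$, and let $D_1,\ldots,D_s$ be the components of $D$ containing $Z$. Then $s\leq r$, and near a general point of $Z$ there are algebraic coordinates $y_1,\ldots,y_n$ such that
$$D=(y_1\cdots y_s=0)\quad\text{and}\quad Z=(y_1=\cdots=y_r=0).$$
At the generic point of $E$, write $y_i=u_it^{a_i}$, where $t$ is a uniformizer and $u_i$ is a unit. We have $a_i\geq 0$ for all $i$, and $a_i\geq 1$ for $i\leq r$. Since $dy_i/y_i=a_i\,dt/t+du_i/u_i$ and $dt\wedge dt=0$, the form
$$\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_n}{y_n}$$
has at most a simple pole along $E$. Its order along $E$ is $A_Y(E)-1-\sum_i a_i$, so
$$A_Y(E)\geq\sum_{i=1}^n a_i\geq\ord_E(D)+(r-s).$$
Hence $r=s$, and $Z$ is a component of $D_1\cap\cdots\cap D_r$. In particular $Z$ is smooth, and there are finitely many possibilities for it.

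We now use induction on $M$. For $M=0$ there is no such $E$. For $M\geq 1$, it is enough to consider the divisors $E$ with a given center $Z$ as above. If $r=1$, then $E=Z$. If $r\geq 2$, let $g\colon Y'\to Y$ be the blow-up along $Z$, with exceptional divisor $G$. Then $K_{Y'/Y}=(r-1)G$. The divisor $D':=g^*D-(r-1)G$ is the sum of $G$ and the strict transform of $D$, so it is reduced with simple normal crossings. The center of $E$ on $Y'$ lies in $G$, hence $e:=(r-1)\ord_E(G)\geq 1$, and by (\ref{chain}) we have
$$A_{Y'}(E)=A_Y(E)-e,\qquad \ord_E(D')=\ord_E(D)-e.$$
Thus $E$ satisfies the conditions of the lemma for $(Y',D',M-1)$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{single}]
Take a log resolution $Y\to X$ of $\fra$ and $\frq$, with $F$ and $Q$ as in \S\ref{notation}. Let $D$ be the reduced divisor with the same support as $F+Q+K_{Y/X}$, and put $\Delta=cF-Q-K_{Y/X}$. By (\ref{chain}), every divisor $E$ over $X$ satisfies
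$$A^{\frq}(E)-c\cdot\ord_E(\fra)=A_Y(E)-\ord_E(\Delta).$$
The left-hand side is nonnegative by (\ref{def_lct}). Letting $E$ run over the components of $D$, for which $A_Y(E)=1$, we obtain $\Delta\leq D$. Therefore, if $E$ satisfies (\ref{small}), then
$$A_Y(E)-\ord_E(D)\leq A_Y(E)-\ord_E(\Delta)<1.$$
The first term is an integer, so $A_Y(E)\leq\ord_E(D)$. Since also $A_Y(E)\leq A(E)\leq M$, Lemma~\ref{snc} leaves finitely many possibilities for $E$.
\end{proof}

\section{Proof of the finiteness theorem}\label{main_section}

We can now prove \cite[Theorem~4.1]{JM1} and its corollary. Taking $\frq=\cO_X$ gives Theorem~A and Corollary~B.

\begin{theorem}\label{main}
Let $\frq$ be a nonzero ideal and $\fra_\bullet$ a graded sequence on $X$, with $\lambda:=\lct^{\frq}(\fra_\bullet)<\infty$. For each $m$ in a set $I\subseteq\ZZ_{>0}$, let $E_m$ be a divisor over $X$ computing $\lct^{\frq}(\fra_m)$. If the numbers $A(E_m)$ are bounded, then $\{E_m\mid m\in I\}$ is a finite set.
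\end{theorem}

\begin{corollary}\label{cor_main}
If moreover $I$ is infinite, then some divisor $E$ equals $E_m$ for infinitely many $m\in I$. Every such $E$ computes $\lct^{\frq}(\fra_\bullet)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be an integer bounding the $A(E_m)$. For each nonzero ideal $\frb$, formula (\ref{def_lct}) gives
\begin{equation}\label{bounded}
\ord_{E_m}(\frb)\leq M/\lct(\frb)\quad\text{for all }m\in I.
\end{equation}
Taking $\frb=\frq$, we find $N>0$ with $A^{\frq}(E_m)\leq N$ for all $m\in I$. By the definition of $\lambda$, we can fix $p$ with $\fra_p\neq(0)$ such that $c:=\lct^{\frq}(\fra_p)$ satisfies
$$0\leq\delta:=N\left(1-\frac{pc}{\lambda}\right)<1.$$
Note that $c$ is finite, so $\fra_p\neq\cO_X$.

Given $m\in I$, let $j$ be the least element of $I$ congruent to $m$ modulo $p$. Then $\fra_j\neq(0)$ and
$$\fra_p^{(m-j)/p}\cdot\fra_j\subseteq\fra_m.$$
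As $j$ takes at most $p$ values, (\ref{bounded}) gives a constant $C$, independent of $m$, with $\ord_{E_m}(\fra_j)\leq C$. Since $E_m$ computes $\lct^{\frq}(\fra_m)$, which is at most $\lambda/m$, we get
\begin{equation}\label{compare}
\frac{m}{\lambda}\,A^{\frq}(E_m)\leq\ord_{E_m}(\fra_m)\leq\frac{m}{p}\,\ord_{E_m}(\fra_p)+C.
\end{equation}
Multiplying by $pc/m$ and rearranging gives
\begin{equation}\label{final}
A^{\frq}(E_m)-c\cdot\ord_{E_m}(\fra_p)
\leq\left(1-\frac{pc}{\lambda}\right)A^{\frq}(E_m)+\frac{pcC}{m}
\leq\delta+\frac{pcC}{m}.
\end{equation}
The right-hand side is less than $1$ for all but finitely many $m\in I$. The theorem now follows from Proposition~\ref{single}, applied to $\fra_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
The first assertion is immediate from the theorem. For the second, note that (\ref{compare}) holds for every $p$ with $\fra_p\neq(0)$, with $C$ depending on $p$. Divide it by $m$, and let $m\to\infty$ through indices with $E_m=E$. Together with (\ref{def_lct}), this gives
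$$\frac{A^{\frq}(E)}{\lambda}\leq\frac{\ord_E(\fra_p)}{p}\leq\frac{A^{\frq}(E)}{p\cdot\lct^{\frq}(\fra_p)}.$$
Taking the infimum over $p$, we obtain $\ord_E(\fra_\bullet)=A^{\frq}(E)/\lambda$.
\end{proof}

\begin{remark}\label{approximate}
The proof of Theorem~\ref{main} does not need $E_m$ to compute $\lct^{\frq}(\fra_m)$ exactly. It is enough to have a constant $\theta\in[0,1)$ such that, for all $m\in I$, the ideal $\fra_m$ is nonzero and
$$A^{\frq}(E_m)-\frac{\lambda}{m}\ord_{E_m}(\fra_m)\leq\theta.$$
Indeed, (\ref{compare}) then holds with $A^{\frq}(E_m)-\theta$ in place of $A^{\frq}(E_m)$. This adds $\theta pc/\lambda\leq\theta$ to the bound in (\ref{final}), and it suffices to choose $p$ so that $\delta<1-\theta$.
\end{remark}

\begin{example}
One cannot allow $\theta=1$ in Remark~\ref{approximate}. On $\AAA^2$ with coordinates $x,y$, take $\frq=\cO_X$ and $\fra_m=(x^m)$, so that $\lambda=1$. Let $E_m$ be the exceptional divisor of the blow-up at the point $(0,m)$. These divisors are distinct, although $A(E_m)=2$ and $A(E_m)-\frac{1}{m}\ord_{E_m}(\fra_m)=1$ for every $m$.
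\end{example}

\end{document}
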